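\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\irm}{{\rm i}}
\newcommand{\esp}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lara}[1]{\langle #1 \rangle}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The optimal Gevrey index for weakly hyperbolic equations\\ with time dependent H\"older characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal Gevrey index for hyperbolic Cauchy problems of arbitrary order with time-dependent coefficients. It is an explicit function of the H\"older exponents of the individual characteristic roots, of the sets of roots which may coincide, and of the order of the lower order terms. This enlarges the range obtained by Garetto and Ruzhansky and removes their comparability hypothesis on the roots. Counterexamples show that the index cannot be increased, even if ultradistributional solutions are admitted.
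\end{abstract}

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
Lu\equiv p(t,D_t,D_x)u-q(t,D_t,D_x)u=f(t,x),&(t,x)\in[0,T]\times\Rn,\\
D_t^{k-1}u(0,x)=g_k(x),&k=1,\dots,m,
\end{cases}
\end{equation}
where $m\ge2$, $D=-\irm\partial$, and
\[
p(t,\tau,\xi)=\tau^m-\sum_{j+|\gamma|=m,\ j<m}a_{j,\gamma}(t)\xi^\gamma\tau^j,
\qquad
q(t,\tau,\xi)=\sum_{j+|\gamma|\le l}a_{j,\gamma}(t)\xi^\gamma\tau^j .
\]
The coefficients are continuous and stand to the left of the derivatives. Those of $q$ may be complex, and $0\le l\le m-1$.

To describe the principal part, fix exponents $\alpha_1,\dots,\alpha_m\in(0,1]$ and a family $\K$ of non-empty subsets of $\{1,\dots,m\}$ which contains the singletons and is closed under taking non-empty subsets. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] We have $p(t,\tau,\xi)=\prod_{j=1}^m(\tau-\tau_j(t,\xi))$, where the $\tau_j$ are real, continuous, positively homogeneous of degree one in $\xi$, and
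\[
|\tau_j(t,\xi)-\tau_j(t',\xi)|\le C|\xi|\,|t-t'|^{\alpha_j}.
\]
\item[(H2)] If the roots $\tau_j$, $j\in I$, have a common value at some point $(t,\xi)$ with $\xi\ne0$, then $I\in\K$.
\end{itemize}
The roots need not be ordered. Hypothesis (H2) only records which roots are allowed to meet, and it is void if $\K$ consists of all non-empty subsets. Three special cases have been studied before.

\medskip\noindent
\boxed{\bf Case 1} All the roots have the exponent $\alpha$, and any of them may coincide.

\medskip\noindent
\boxed{\bf Case 2} For some $2\le r\le m-1$, the roots $\tau_1,\dots,\tau_r$ have the exponent $\alpha$ and may coincide with each other. The remaining roots are simple and have the exponent $\beta$.

\medskip\noindent
\boxed{\bf Case 3} All the roots are simple and have the exponent $\beta$.

\medskip
Colombini and Kinoshita \cite{CK} treated Cases 1 and 2 for $n=1$. The closest work to ours is that of Garetto and Ruzhansky \cite{GR12}, who improved the indices of \cite{CK} and allowed any $n$. They proved well-posedness in the Gevrey class $G^s$ for
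\begin{equation}\label{GR}
s<1+\min\Big\{\alpha,\frac{m-l}{l}\Big\},\qquad
s<1+\min\Big\{\alpha,\frac{\beta}{r-\beta}\Big\},\qquad
s<1+\frac{\beta}{1-\beta}
\end{equation}
in Cases 1, 2 and 3, respectively. In the first two cases they assume in addition that the roots which may coincide, arranged increasingly, satisfy
\begin{equation}\label{comp}
|\tau_i(t,\xi)-\tau_j(t,\xi)|\le c\,|\tau_k(t,\xi)-\tau_{k-1}(t,\xi)|\qquad\text{for all }i,j,k.
\end{equation}
Thus, if two of these roots meet, then all of them must meet, and at the same rate. Condition \eqref{comp} is also assumed in their later work on systems \cite{GR17}.

Here we find the exact threshold under (H1) and (H2) alone, for all values of the parameters. In particular, \eqref{comp} is not needed. The first index in \eqref{GR} turns out to be optimal, while the second is in general not. In the general case the threshold is the least of four explicit quantities, and each of them is realised by a counterexample.

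Most other results are stated in terms of the coefficients. For $\partial_t^2-a(t)\partial_x^2$ with $a\in C^\sigma$, the optimal ranges are $s<1/(1-\sigma)$ if $a>0$ and $\sigma<1$, and $s<1+\sigma/2$ if $a\ge0$. They are due to Colombini, De Giorgi and Spagnolo \cite{CDS} and to Colombini, Jannelli and Spagnolo \cite{CJS}. For roots of multiplicity at most $r$ and arbitrary lower order terms, Bronshtein \cite{B} obtained $s<r/(r-1)$ for smooth coefficients. Ohya and Tarama \cite{OT} obtained $s<1+\min\{\sigma/r,1/(r-1)\}$ for coefficients of class $C^\sigma$ in time, $\sigma\le2$. For Gevrey coefficients the range $s<\min\{2,m/l\}$ is known; see Nishitani \cite{N}, where the optimality of $2$ is discussed. The results in \cite{B,OT,N} allow dependence on $x$, which we do not consider. For coefficients depending only on $t$, Theorem \ref{THM:coeff} below gives the exact threshold for every $\sigma$, $r\ge2$ and $l$. Further structural conditions on the roots can lead to larger indices, see \cite{DK,KS,GR13}. Those results concern smaller classes of operators and are not contained in ours.

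The proofs in \cite{CK,GR12} separate the roots and diagonalise the equation. We work instead with incomplete products of the factors of $p$. Energies of this kind go back to Peyser \cite{P}, and, with powers of a small parameter as weights, they form the quasi-symmetriser of D'Ancona and Spagnolo \cite{DS}. Regularising at a scale which depends on the frequency is the idea of \cite{CDS}. To reach the optimal index we add three things. In each cluster of roots the least regular one receives its own weight. Every root is regularised at two scales, one for its own cluster and one for the others. Finally, the clusters are weighted against each other, so that only products of two coupling constants have to be small. The counterexamples follow the scheme of \cite{CDS,CJS}, with resonant oscillations placed on intervals accumulating at $t=0$.

We write $\lara\xi=(1+|\xi|^2)^{1/2}$ and $a_+=\max\{a,0\}$, and we read $a/0$ as $+\infty$ for $a>0$.

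\section{Main results}

Let $s>1$. A smooth function $u$ belongs to $G^s(\Rn)$ if on each compact set $|\partial^\gamma u|\le CA^{|\gamma|}(\gamma!)^s$ for some $A,C>0$. It belongs to the Beurling class $G^{(s)}(\Rn)$ if this holds for every $A>0$, with $C$ depending on $A$. The subscript $0$ indicates compact support, and $\D'_{(s)}(\Rn)$ is the dual of $G_0^{(s)}(\Rn)$. We use the following standard facts, see \cite{K,R}.

\begin{prop}\label{PROP:Fourier}
Let $u\in\D'_{(s)}(\Rn)$ have compact support. Then $|\widehat u(\xi)|\le C\esp^{\delta\lara\xi^{1/s}}$ for some $C,\delta>0$. Moreover, $u\in G^s_0$ (respectively $u\in G_0^{(s)}$) if and only if $|\widehat u(\xi)|\le C_\delta\esp^{-\delta\lara\xi^{1/s}}$ for some (respectively every) $\delta>0$. These bounds are uniform on bounded families supported in a fixed compact set. Conversely, a continuous function satisfying one of these bounds is the Fourier transform of an element of $\D'_{(s)}$, $G^s$ or $G^{(s)}$, respectively.
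\end{prop}

\begin{defn}\label{DEF:index}
Let $\rho^*$ be the least of the numbers
\begin{align*}
&{\rm(a)}\quad \frac{\alpha_i+\alpha_j}{2}, && i\ne j;\\
&{\rm(b)}\quad \frac{\alpha_i+\alpha_j-\alpha_i\alpha_j}{2+\alpha_i-\alpha_i\alpha_j}, && i\ne j,\ \{i,j\}\in\K,\ \alpha_i\le\alpha_j;\\
&{\rm(c)}\quad \frac{m-l}{|I|}, && I\in\K;\\
&{\rm(d)}\quad \frac{m-l+\alpha_i}{|I|+1}, && I\in\K,\ i\notin I.
\end{align*}
We set $s^*=1/(1-\rho^*)$.
\end{defn}

We have $0<\rho^*\le1$, and $s^*=\infty$ only in the strictly hyperbolic case with Lipschitz roots. The numbers (a) and (b) come from resonances between two roots which are, respectively, separated or allowed to meet. The number (c) comes from the lower order terms acting on a multiple root. The number (d) comes from a resonance between the lower order terms, a multiple root and one further root.

\begin{thm}\label{THM:main}
Assume {\rm(H1)} and {\rm(H2)}, and let $1<s<s^*$. For all $g_k\in G^s(\Rn)$ and $f\in C([0,T];G^s(\Rn))$, the problem \eqref{CP} has a unique solution $u\in C^m([0,T];G^s(\Rn))$.

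If $s=s^*<\infty$, $g_k\in G_0^s(\Rn)$ and $f\in C([0,T];G^s_0(\Rn))$, the same holds on an interval $[0,T']$, where $T'>0$ depends on the data.
\end{thm}

The analytic case $s=1$ is classical, see \cite{J}. The next theorem shows that $s^*$ cannot be replaced by a larger number, whatever the parameters are.

\begin{thm}\label{THM:sharp}
Let $m$, $l$, $\alpha_1,\dots,\alpha_m$ and $\K$ be given, with $s^*<\infty$, and let $n=1$. There exist an operator $L$ satisfying {\rm(H1)} and {\rm(H2)} and data $g_k\in\bigcap_{s>s^*}G_0^{(s)}(\R)$ such that \eqref{CP} with $f=0$ has no solution in $C^m([0,T'];\D'_{(s)}(\R))$, for any $s>s^*$ and any $0<T'\le T$.
\end{thm}

\begin{cor}\label{COR:cases}
In the three cases of the introduction, the optimal index $s^*$ equals
\begin{align*}
&1+\min\Big\{\alpha,\frac{m-l}{l}\Big\}&&\text{in Case 1},\\
&1+\min\Big\{\alpha,\frac{\beta}{1-\beta},\frac{m-l}{(r-m+l)_+}\Big\}&&\text{in Case 2 with }r\le m-2,\\
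&1+\min\Big\{\alpha,\frac{\alpha+\beta}{2-\alpha-\beta},\frac{m-l}{(l-1)_+},\frac{m-l+\beta}{(l-\beta)_+}\Big\}&&\text{in Case 2 with }r=m-1,\\
&1+\frac{\beta}{1-\beta}&&\text{in Case 3}.
\end{align*}
\end{cor}

Indeed, $s^*=1+\rho^*/(1-\rho^*)$. For $\alpha_i=\alpha_j=\alpha$ the number (b) is $\alpha/(1+\alpha)$. The number (a) lies between $\alpha_i$ and $\alpha_j$, and (d) lies between $(m-l)/|I|$ and $\alpha_i$. Discarding the redundant terms gives the formulae.

\begin{rem}
In Case 2 the index in \eqref{GR} corresponds to $\rho=\min\{\alpha/(1+\alpha),\beta/r\}$. Whenever it is less than $1+\alpha$, the index in Corollary \ref{COR:cases} is strictly larger, except in Bronshtein's case $\beta=1$, $l=m-1$. For strictly hyperbolic equations with $\alpha_1\le\dots\le\alpha_m$ we get
\[
s^*=\frac{2}{2-\alpha_1-\alpha_2},
\]
so the threshold depends on the mean of the two lowest exponents.
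\end{rem}

We can also make the assumptions on the coefficients. For $\sigma=k+\sigma'$, with an integer $k\ge0$ and $0<\sigma'\le1$, we write $C^\sigma=C^{k,\sigma'}$.

\begin{thm}\label{THM:coeff}
Let $\sigma>0$ and $2\le r\le m$. Assume that, on an open interval containing $[0,T]$, the coefficients of $p$ are of class $C^\sigma$ and its roots are real, of multiplicity at most $r$ for $\xi\neq0$. Then {\rm(H1)} and {\rm(H2)} hold with parameters for which
\begin{equation}\label{EQ:coeff}
s^*=1+\min\Big\{\frac\sigma r,\ 1,\ \frac{m-l}{(r-m+l)_+}\Big\}.
\end{equation}
For this $s^*$, the operator in Theorem \ref{THM:sharp} can be chosen to satisfy the present assumptions.
\end{thm}

For $l=m-1$ this is the range of \cite{OT}. We illustrate Theorem \ref{THM:main} by two examples.

\medskip\noindent
{\bf Example 1.} Let $p=(\tau^2-a(t)|\xi|^2)(\tau^2-b(t)|\xi|^2)$, where $0\le a<b$, $\sqrt a\in C^\alpha$ and $b\in C^\beta$. This is Example 2 of \cite{GR12}, where the range $s<1+\min\{\alpha,\beta/(2-\beta)\}$ is obtained. We get $s<1+\min\{\alpha,\beta/(1-\beta)\}$, with arbitrary lower order terms. For $\alpha=1$ and $\beta=1/2$, the bound $4/3$ is replaced by $2$.

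\medskip\noindent
{\bf Example 2.} Let $n=1$, $l\le1$ and $p=\tau(\tau-a(t)\xi)(\tau-b(t)\xi)$, where $a\in C^\alpha$ and $b$ is Lipschitz. Nothing is assumed about the zeros of $a$, $b$ or $a-b$, so \eqref{comp} fails in general. The exponents are $\alpha,1,1$, and the problem is well-posed for $1<s<2$, however small $\alpha$ is.

\medskip
In the Beurling scale the critical index itself is admissible.

\begin{thm}\label{THM:ultra}
Assume {\rm(H1)} and {\rm(H2)}, and let $1<s\le s^*$, $s<\infty$. Let $X=G^{(s)}(\Rn)$ or $X=\D'_{(s)}(\Rn)$. For all $g_k\in X$ and $f\in C([0,T];X)$, the problem \eqref{CP} has a unique solution $u\in C^m([0,T];X)$.
\end{thm}

\begin{rem}
Together, these theorems say that $s\le s^*$ is necessary and sufficient for all operators satisfying (H1) and (H2), in all dimensions, to be globally well-posed in $G^{(s)}$ or $\D'_{(s)}$, or locally well-posed in $G^s$. The counterexamples are one-dimensional. We do not decide for which parameters the local solution in the Roumieu class $G^{s^*}$ stays in that class up to time $T$.
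\end{rem}

\section{Reduction to a first order system and preliminary analysis}

The vector $V=(\widehat u,D_t\widehat u,\dots,D_t^{m-1}\widehat u)$ satisfies
\[
D_tV=\mathcal A(t,\xi)V+\widehat F,\qquad \widehat F=(0,\dots,0,\widehat f),
\]
where $\mathcal A$ is the companion matrix of $p-q$. Let $\E(t,t',\xi)$ be the fundamental matrix of this system, with $\E(t',t',\xi)$ equal to the identity. The well-posedness results will follow from one estimate.

\begin{prop}\label{PROP:est}
Assume {\rm(H1)} and {\rm(H2)}, and let $0<\rho<1$, $\rho\le\rho^*$. There are $C,M>0$ such that
\begin{equation}\label{EQ:est}
\|\E(t,t',\xi)\|\le C\lara\xi^M\esp^{C(t-t')\lara\xi^{1-\rho}},\qquad 0\le t'\le t\le T,\ \xi\in\Rn.
\end{equation}
\end{prop}

The estimate is clear for $|\xi|\le1$. We therefore fix $\xi$ with $\Lambda=|\xi|\ge1$ and put
\[
\eps=\Lambda^{-\rho},\qquad \mu=\Lambda\eps=\Lambda^{1-\rho},\qquad \nu_j=\Lambda^{-\alpha_j}.
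\]
Until the end of the proof of Proposition \ref{PROP:est}, $\tau_j$ stands for $\tau_j(t,\xi/\Lambda)$ and $p$ for $\prod_j(z-\tau_j)$. Constants do not depend on $t$ or $\xi$.

Near any point of $[0,T]\times S^{n-1}$ we may group the roots according to their values at that point. By continuity, compactness and (H2), there are $h_0,c_0>0$ with the following property. For every $\xi$ and every closed interval $J\subset[0,T]$ of length at most $h_0$, the set $\{1,\dots,m\}$ splits into \emph{clusters} $I\in\K$, and there are intervals $K_I$, at mutual distance at least $c_0$, such that
\[
\tau_j(t)\in K_I\qquad\text{for } j\in I,\ t\in J.
\]
It is enough to prove \eqref{EQ:est} for $t,t'\in J$, since the general case follows by multiplying at most $1+T/h_0$ such estimates. We fix $J$ and the clusters.

In each cluster $I$ choose an index $i$ with the smallest exponent, and call it the \emph{leader} of $I$. Put
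\[
\kappa_i=\max\{\eps,\mu^{-\alpha_i}\},\qquad \kappa_j=\eps\quad(j\in I\setminus\{i\}),
\]
and define
\[
w_S=\frac1{\kappa_i}\prod_{j\in S}\kappa_j\quad(S\subset I),\qquad
\Gamma_I=\max\{\nu_i,\ \Lambda^{l-m}\eps^{1-|I|}\}.
\]
Since $\eps\le\kappa_j\le\kappa_i\le1$, we have $w_S\le1$ for $S\ne\emptyset$. Also $w_{\{i\}}=1$ and $w_I=\eps^{|I|-1}$. When $S=\emptyset$, the cluster will be clear from the context. The condition $\rho\le\rho^*$ is used only through the next lemma.

\begin{lem}\label{LEM:num}
Let $I$ be a cluster with leader $i$. Then
\begin{itemize}
\item[\rm(i)] $(\Lambda\kappa_i)^{-\alpha_j}\le\eps\,w_{\{j\}}$ for $j\in I\setminus\{i\}$;
\item[\rm(ii)] $\nu_j\le\nu_i\,w_{\{j\}}\le\kappa_j$ for $j\in I$;
\item[\rm(iii)] $\nu_j\kappa_k\le\eps$ for $k\in I$, $j\notin I$;
\item[\rm(iv)] $\Lambda^{l-m}\eps^{1-|I|}\le\eps$, and $\Gamma_I\Gamma_{I'}\le\eps^2$ for every cluster $I'\ne I$.
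\end{itemize}
\end{lem}

\begin{proof}
Let $j\in I\setminus\{i\}$. The number (b) is $(\alpha_j+y)/(2+y)$ with $y=\alpha_i(1-\alpha_j)$. It increases with $y$, and equals $\alpha_j/(1+\alpha_j)$ for $y=\alpha_j(1-\alpha_j)$. Hence
\begin{equation}\label{EQ:two}
2\rho\le\alpha_j+\alpha_i(1-\alpha_j)(1-\rho),\qquad \rho(1+\alpha_j)\le\alpha_j.
\end{equation}
Assertion (i) reads $\Lambda^{-\alpha_j}\kappa_i^{1-\alpha_j}\le\eps^2$. This follows from the first inequality in \eqref{EQ:two} if $\kappa_i=\mu^{-\alpha_i}$, and from the second if $\kappa_i=\eps$.

The second inequality in (ii) holds because $\nu_i\le\mu^{-\alpha_i}\le\kappa_i$. The first is trivial if $j=i$ or $\kappa_i=\eps$. Otherwise $\nu_iw_{\{j\}}=\eps^{1+\alpha_i}$, and $\rho(1+\alpha_i)\le\alpha_j$ by \eqref{EQ:two}.

Assertion (iii) is trivial unless $k=i$ and $\kappa_i=\mu^{-\alpha_i}$. In that case (a) gives $\alpha_j+\alpha_i(1-\rho)\ge2\rho-\alpha_i\rho\ge\rho$, as required.

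The first part of (iv) follows from (c). The product $\Gamma_I\Gamma_{I'}$ is the largest of four products. One is at most $\eps^2$ by (a), one by (c), and the two mixed ones by (d).
\end{proof}

We now regularise the roots. Extend $\tau_j|_J$ to $\R$ by constants. Let $\varphi\in C_0^\infty(\R)$, $\varphi\ge0$, $\int\varphi=1$, and $\varphi_h(t)=h^{-1}\varphi(t/h)$. For a cluster $I$ with leader $i$, set
\[
\lambda_j^\sharp=\tau_j*\varphi_{1/\Lambda}\quad(j\in I),\qquad
\lambda_i=\tau_i*\varphi_{1/\mu},\qquad
\lambda_j=\tau_j*\varphi_{1/(\Lambda\kappa_i)}\quad(j\in I\setminus\{i\}).
\]
All these functions take values in $K_I$.

\begin{prop}\label{PROP:roots}
On $J$ we have
\begin{itemize}
\item[\rm(i)] $|\lambda_j^\sharp-\tau_j|\le C\nu_j$ and $|\partial_t\lambda_j^\sharp|\le C\Lambda\nu_j$;
\item[\rm(ii)] $|\lambda_j-\tau_j|+|\lambda_j-\lambda_j^\sharp|\le C\kappa_j$ and $|\partial_t\lambda_j|\le C\mu\kappa_j$;
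\item[\rm(iii)] $\prod_{j\in S}|\lambda_j-\tau_j|\le C\eps\,w_S$ if $\emptyset\ne S\subset I$ and $S\neq\{i\}$.
\end{itemize}
\end{prop}

\begin{proof}
We have $|\tau_j*\varphi_h-\tau_j|\le Ch^{\alpha_j}$ and $|\partial_t(\tau_j*\varphi_h)|\le Ch^{\alpha_j-1}$. This gives (i), and, with $\nu_i\le\kappa_i$, it gives (ii) for a leader. If $j\in I\setminus\{i\}$, Lemma \ref{LEM:num}(i) yields
\[
|\lambda_j-\tau_j|\le C\eps w_{\{j\}}\le C\kappa_j,\qquad
|\partial_t\lambda_j|\le C\Lambda\kappa_i\,\eps w_{\{j\}}=C\mu\kappa_j .
\]
Since $\nu_j\le\kappa_j$, this proves (ii). For (iii), use the bound $C\eps w_{\{j\}}$ for one index $j\in S\setminus\{i\}$, and (ii) for the others.
\end{proof}

Let $v(t)$ be a solution of $L(t,D_t,\xi)v=0$, and let $Z=\Lambda^{-1}D_t$. To a polynomial $R=\sum_{k\le m}R_k(t)z^k$ we associate the function
\[
[R]=\sum_kR_k(t)Z^kv.
\]
With $U=(v,Zv,\dots,Z^{m-1}v)$, the equation for $v$ implies
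\begin{equation}\label{EQ:lot}
|[p]|\le C\Lambda^{l-m}|U|.
\end{equation}
If $\deg R<m$ and $R$ has $C^1$ coefficients, then
\begin{equation}\label{EQ:rule}
\partial_t[R]=[\partial_tR]+\irm\Lambda[zR].
\end{equation}
For a cluster $I$ and $S\subset I$, define
\[
\pi_S=\prod_{j\in I\setminus S}(z-\lambda_j),\qquad
\pi_S^\sharp=\prod_{j\in I\setminus S}(z-\lambda^\sharp_j),\qquad
p_I=\prod_{j\in I}(z-\tau_j),
\]
\[
P_I=\prod_{j\in I}(z-\lambda_j^\sharp),\qquad Q_I=\prod_{j\notin I}(z-\lambda_j^\sharp).
\]
The unknowns of the energy estimate are
\[
W_S=[Q_I\pi_S],\qquad F_I=\sum_{\emptyset\ne S\subset I}w_S|W_S|.
\]
To express other quantities in terms of the $F_I$ we use, for each fixed $t$, the following seminorm on polynomials:
\[
\|R\|_I=\inf\Big\{\sum_{\emptyset\ne S\subset I}\frac{|c_S|}{w_S}\ :\ c_S\in\mathbb C,\quad R\equiv\sum_{\emptyset\ne S\subset I}c_S\pi_S^\sharp \pmod{P_I}\Big\}.
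\]
It is finite, because the $\pi_S^\sharp$ with $S\neq\emptyset$ include monic polynomials of every degree less than $|I|$. It vanishes on multiples of $P_I$.

\begin{prop}\label{PROP:norm}
Let $I$ be a cluster with leader $i$.
\begin{itemize}
\item[\rm(i)] If $\deg G\le m$ and the coefficients of $G$ are bounded by $B$, then $\|GR\|_I\le CB\|R\|_I$.
\item[\rm(ii)] $\|\pi_S^\sharp\|_I+\|\pi_S\|_I\le C/w_S$ for all $S\subset I$, and $\|p_I\|_I\le C\nu_i$.
\item[\rm(iii)] If $\deg R<m$, then $|[R]|\le C\sum_{I'}\|R\|_{I'}F_{I'}$, the sum being over all clusters.
\end{itemize}
\end{prop}

\begin{proof}
(i) For $k\in S$ we have $z\pi_S^\sharp=\lambda_k^\sharp\pi_S^\sharp+\pi^\sharp_{S\setminus\{k\}}$. Since $w_{S\setminus\{k\}}\ge w_S$ and $\pi_\emptyset^\sharp=P_I$, multiplication by $z$ is uniformly bounded for $\|\cdot\|_I$.

(ii) The bound for $\pi_S^\sharp$ is immediate. For any numbers $a_j$, $b_j$,
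\begin{equation}\label{EQ:expand}
\prod_{j\in I\setminus S}(z-a_j)=\sum_{S\subset S'\subset I}\ \prod_{j\in S'\setminus S}(b_j-a_j)\prod_{j\in I\setminus S'}(z-b_j).
\end{equation}
Taking $a_j=\lambda_j$, $b_j=\lambda_j^\sharp$ and using Proposition \ref{PROP:roots}(ii), we get the bound for $\pi_S$. For $p_I$ take $S=\emptyset$, $a_j=\tau_j$ and $b_j=\lambda_j^\sharp$. The term $S'=\emptyset$ is $P_I$, and for $S'\ne\emptyset$ we have $\prod_{j\in S'}\nu_j\le\nu_iw_{S'}$ by Lemma \ref{LEM:num}(ii).

(iii) The resultant of $P_I$ and $Q_I$ is bounded away from zero. So there is a polynomial $G_I$ of degree less than $|I|$, with bounded coefficients, such that $G_IQ_I\equiv1\pmod{P_I}$. Let $R_I$ be the remainder of $G_IR$ modulo $P_I$. Then $R=\sum_IQ_IR_I$, since the two sides have degree less than $m$ and are congruent modulo every $P_I$. By (i), $\|R_I\|_I\le C\|R\|_I$. Any congruence $R_I\equiv\sum_{S\neq\emptyset} c_S\pi_S^\sharp$ is an equality, by comparison of degrees. Finally, \eqref{EQ:expand} with $a_j=\lambda_j^\sharp$ and $b_j=\lambda_j$ gives $|[Q_I\pi_S^\sharp]|\le CF_I/w_S$ for $S\ne\emptyset$. Hence $|[Q_IR_I]|\le C\|R\|_IF_I$.
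\end{proof}

Since $\pi_I^\sharp=1$, we have $\|z^k\|_I\le C\eps^{1-|I|}$ for $k<m$. Consequently
\begin{equation}\label{EQ:U}
|U|\le C\sum_I\eps^{1-|I|}F_I .
\end{equation}

\section{Proof of well-posedness: Theorems \ref{THM:main} and \ref{THM:ultra}}

Fix a cluster $I$ with leader $i$ and a non-empty set $S\subset I$. Choose $k=k(S)\in S$, with $k\ne i$ unless $S=\{i\}$. Primes on the roots denote derivatives in $t$. As $(z-\lambda_k)\pi_S=\pi_{S\setminus\{k\}}$, the rule \eqref{EQ:rule} gives
\[
\partial_tW_S=\irm\Lambda\lambda_kW_S+\irm\Lambda W_{S\setminus\{k\}}
-\sum_{j\in I\setminus S}\lambda_j'W_{S\cup\{j\}}
-\sum_{j\notin I}(\lambda_j^\sharp)'\Big[\frac{Q_I\pi_S}{z-\lambda_j^\sharp}\Big].
\]
Writing $\lambda_k-\lambda_j^\sharp=(z-\lambda_j^\sharp)-(z-\lambda_k)$, we see that
\[
\Big[\frac{Q_I\pi_S}{z-\lambda_j^\sharp}\Big]=\frac{W_S-Y_j}{\lambda_k-\lambda_j^\sharp},
\qquad\text{where}\quad
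Y_j=\Big[\frac{Q_I\pi_{S\setminus\{k\}}}{z-\lambda_j^\sharp}\Big].
\]
The terms containing $(\lambda_j^\sharp)'W_S$ may be too large. They cancel if we pass to
\[
X_S=\frac{W_S}{Q_I(\lambda_k)}.
\]
The denominator is real, and its modulus is bounded above and below. Its logarithmic derivative is $\sum_{j\notin I}(\lambda_k'-(\lambda_j^\sharp)')/(\lambda_k-\lambda_j^\sharp)$. Therefore
\begin{equation}\label{EQ:X}
Q_I(\lambda_k)\,\partial_tX_S=\irm\Lambda\lambda_kW_S+T_1+T_2+T_3,
\end{equation}
where
\[
T_1=-\sum_{j\in I\setminus S}\lambda_j'W_{S\cup\{j\}},\qquad
T_2=\sum_{j\notin I}\frac{(\lambda_j^\sharp)'Y_j-\lambda_k'W_S}{\lambda_k-\lambda_j^\sharp},\qquad
T_3=\irm\Lambda W_{S\setminus\{k\}}.
\]
We shall bound these terms, multiplied by $w_S$, by a constant times
\[
H_I=\mu F_I+\Lambda\sum_{I'\ne I}\Gamma_{I'}F_{I'}.
\]
The only exception will be a purely imaginary multiple of $W_S$ contained in $T_3$.

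\subsection{Estimate of the first term}
Since $w_S\kappa_j=w_{S\cup\{j\}}$, Proposition \ref{PROP:roots}(ii) gives $w_S|T_1|\le C\mu F_I$.

\subsection{Estimate of the second term}
The denominators in $T_2$ have modulus at least $c_0$, and $w_S|\lambda_k'W_S|\le C\mu F_I$. Let $j$ belong to a cluster $I'\ne I$, with leader $i'$. The polynomial defining $Y_j$ has degree $m-|S|<m$. It is divisible by $P_{I''}$ for every cluster $I''\ne I,I'$. It is also the product of a polynomial with bounded coefficients and $\pi_{S\setminus\{k\}}$, and the product of another such polynomial and $P_{I'}/(z-\lambda_j^\sharp)=\pi^\sharp_{\{j\}}$. Proposition \ref{PROP:norm} yields
\[
|Y_j|\le C\frac{F_I}{w_{S\setminus\{k\}}}+C\frac{F_{I'}}{w_{\{j\}}}.
\]
Using $w_S\le1$ and Lemma \ref{LEM:num}(ii), (iii), we obtain
\[
w_S|(\lambda_j^\sharp)'Y_j|\le C\Lambda\nu_j\kappa_kF_I+C\Lambda\frac{\nu_j}{w_{\{j\}}}F_{I'}
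\le C\mu F_I+C\Lambda\nu_{i'}F_{I'}.
\]
Hence $w_S|T_2|\le CH_I$.

\subsection{Estimate of the third term}
If $|S|\ge2$, then $k\ne i$, so that $w_S=\eps w_{S\setminus\{k\}}$ and $w_S|T_3|\le\mu F_I$.

If $S=\{k\}$, then $T_3=\irm\Lambda[Q_I\pi_\emptyset]$. We decompose
\[
Q_I\pi_\emptyset=p+Q_I(\pi_\emptyset-p_I)+R,\qquad R=p_IQ_I-p=p_I\Big(Q_I-\frac p{p_I}\Big).
\]
By \eqref{EQ:lot}, \eqref{EQ:U} and Lemma \ref{LEM:num}(iv), we have $\Lambda|[p]|\le CH_I$.

Next, \eqref{EQ:expand} gives $p_I=\sum_{S'\subset I}\prod_{j\in S'}(\lambda_j-\tau_j)\,\pi_{S'}$. So, by Proposition \ref{PROP:roots}(iii),
\[
\big|[Q_I(\pi_\emptyset-p_I)]-(\tau_i-\lambda_i)W_{\{i\}}\big|\le C\eps F_I.
\]

Finally, $\deg R<m$, and the coefficients of $Q_I-p/p_I$ are bounded by $C\max_{j\notin I}\nu_j$. Proposition \ref{PROP:norm} and Lemma \ref{LEM:num}(iv) give
\[
\|R\|_I\le C\nu_i\max_{j\notin I}\nu_j\le C\eps^2 .
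\]
For a cluster $I'\ne I$ with leader $i'$ we have $R\equiv-p\pmod{P_{I'}}$. Thus $\|R\|_{I'}\le C\|p_{I'}\|_{I'}\le C\nu_{i'}$, and so $\Lambda|[R]|\le CH_I$. Altogether,
\begin{equation}\label{EQ:T3}
\big|T_3-\irm\Lambda(\tau_i-\lambda_i)W_{\{i\}}\big|\le CH_I .
\end{equation}
If $k\ne i$, then $w_S=\eps/\kappa_i$ and $|\tau_i-\lambda_i|\le C\kappa_i$, so \eqref{EQ:T3} implies $w_S|T_3|\le CH_I$. If $k=i$, the term $\irm\Lambda(\tau_i-\lambda_i)W_{\{i\}}$ is a purely imaginary multiple of $W_S$.

\subsection{Conclusion of the proof}
Purely imaginary multiples of $W_S$ in \eqref{EQ:X} do not contribute to $\partial_t|X_S|$. The Lipschitz function $E_I=\sum_{\emptyset\ne S\subset I}w_S|X_S|$ is comparable to $F_I$. Therefore, almost everywhere on $J$,
\[
\partial_tE_I\le C\mu E_I+C\Lambda\sum_{I'\ne I}\Gamma_{I'}E_{I'}.
\]
Put $\theta_I=\max\{1,\Gamma_I/\eps\}$ and $E=\sum_I\theta_IE_I$. For $I'\ne I$, Lemma \ref{LEM:num}(iv) gives
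\[
\theta_I\Gamma_{I'}=\max\{\Gamma_{I'},\Gamma_I\Gamma_{I'}/\eps\}\le\max\{\Gamma_{I'},\eps\}=\eps\,\theta_{I'}.
\]
It follows that $\partial_tE\le C\mu E$. Since $1\le\theta_I\le\Lambda$, we have $E\le C\Lambda|U|$, while $|U|\le C\Lambda^{m-1}E$ by \eqref{EQ:U}. Gronwall's lemma yields
\[
|U(t)|\le C\Lambda^m\esp^{C\mu(t-t')}|U(t')|,\qquad t'\le t\ \text{ in } J.
\]
The vectors $U$ and $(D_t^kv)_{k<m}$ differ by powers of $\Lambda$. This proves Proposition \ref{PROP:est}.

\medskip
We now deduce Theorems \ref{THM:main} and \ref{THM:ultra}. If $s<s^*$, take $\rho$ with $1-1/s<\rho<\rho^*$. If $s=s^*$, take $\rho=\rho^*$. For compactly supported data, define the solution by
\begin{equation}\label{EQ:Duhamel}
V(t,\xi)=\E(t,0,\xi)V(0,\xi)+\irm\int_0^t\E(t,t',\xi)\widehat F(t',\xi)\,dt'.
\end{equation}
By \eqref{EQ:est} and Proposition \ref{PROP:Fourier}, it belongs to the required space. In the Roumieu class with $s=s^*$, this holds as long as $Ct<\delta$, where $\delta$ is the decay rate of the data. The regularity in $t$ follows from dominated convergence and the equation.

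To treat general data we check that the speed of propagation is finite. The matrix $\E(t,t',\zeta)$ is entire in $\zeta\in\mathbb C^n$. Gronwall's lemma for the vector $((1+|\zeta|)^{-k}D_t^kv)_{k<m}$ bounds it by $C\esp^{c_1|\zeta|}$. Let $\psi\in G_0^{(s)}$ be supported in $|x|\le a$. Then $\E\widehat\psi$ is entire, of exponential type at most $a+c_1$, and square integrable on $\Rn$. By the Paley--Wiener theorem \cite[Chapter III, \S4]{SW}, its inverse Fourier transform is supported in $|x|\le a+c_1$. Letting $\psi$ run through an approximate identity, we find that the convolution kernel of $\E(t,t',D_x)$ is supported in $|x|\le c_1$. We may thus split the data by a locally finite partition of unity in $G_0^{(s)}$ and add the solutions \eqref{EQ:Duhamel}, the sum being locally finite.

For uniqueness, let $u\in C^m([0,T'];\D'_{(s)})$ solve \eqref{CP} with zero data, and let $\mathbf u=(D_t^ku)_{k<m}$. For $t_1\le T'$ and $\psi\in(G_0^{(s)})^m$, the function
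\[
\Psi(t)=\E(t_1,t,-D_x)^{\mathsf T}\psi
\]
belongs to $C^1([0,t_1];(G_0^{(s)})^m)$ and solves the transposed system. Hence $\lara{\mathbf u(t),\Psi(t)}$ is constant, and $\lara{\mathbf u(t_1),\psi}=0$. This completes the proof of both theorems.

\section{Proof of optimality: Theorem \ref{THM:sharp}}

In this section $n=1$ and $\rho=\rho^*<1$, so that $1/s^*=1-\rho$. The roots have the form $\tau_j(t)\xi$, and $Z=\Lambda^{-1}D_t$ as before. All our operators are products
\begin{equation}\label{EQ:L}
L=L_0(t,D_t,D_x)\,Q(D_t,D_x),\qquad Q=\prod_j(D_t-c_jD_x).
\end{equation}
The real constants $c_j$ are distinct and larger than all the roots of $L_0$, and their number is chosen so that $L$ has order $m$. Since $Q$ has constant coefficients, the symbol of $L$ is the product of the two symbols. Let $\E_0$ be the fundamental matrix for $L_0$, and put
\[
\Lambda_k=2^{k^2},\qquad J_k=[2^{-k},2^{1-k}].
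\]
Only large $k$ are considered.

\subsection{From growth to non-existence}

\begin{prop}\label{PROP:ill}
Let $L$ be of the form \eqref{EQ:L} and satisfy {\rm(H1)} and {\rm(H2)}. Suppose that there are $t_k<t_k'$ in $J_k$ and $c>0$ with
\begin{equation}\label{EQ:growth}
\log\|\E_0(t_k',t_k,\Lambda_k)\|\ge c\,4^{-k}\Lambda_k^{1/s^*}.
\end{equation}
Then the conclusion of Theorem \ref{THM:sharp} holds for $L$.
\end{prop}

\begin{proof}
The map $v\mapsto Q(D_t,\xi)v$ acts on Cauchy data by a matrix $\Pi(\xi)$, and $\Pi\E=\E_0\Pi$. As $Q$ is monic in $D_t$, both $\Pi$ and a suitable right inverse of it are polynomial in $\xi$. So \eqref{EQ:growth} also holds for $\E$, with a smaller $c$.

The trace of $\mathcal A$ has bounded imaginary part. By Liouville's formula $|\det\E(t,0,\xi)|$ is bounded below, and so $\|\E(t,0,\xi)^{-1}\|\le C\|\E(t,0,\xi)\|^{m-1}$. Now $\E(t_k',t_k)=\E(t_k',0)\E(t_k,0)^{-1}$. Hence there are $t_k''\in\{t_k,t_k'\}$, unit vectors $V_k\in\mathbb C^m$ and $c'>0$ such that
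\[
|\E(t_k'',0,\Lambda_k)V_k|\ge\esp^{2a_k},\qquad a_k=c'4^{-k}\Lambda_k^{1/s^*}.
\]
Choose $\psi\in G_0^{(s^*)}(\R)$ with $\sum_{j\in\mathbb Z}\psi(x+2\pi j)=1$, and set
\[
(g_1,\dots,g_m)=\psi(x)\sum_k\esp^{-a_k}\esp^{\irm\Lambda_kx}V_k .
\]
For every $s>s^*$ we have $a_k\Lambda_k^{-1/s}\to\infty$, so the data belong to $G_0^{(s)}$. Since the $\Lambda_k$ are distinct integers, the Fourier transform of the data at $\Lambda_k$ is $2\pi\esp^{-a_k}V_k$.

Suppose that $u\in C^m([0,T'];\D'_{(s)})$ is a solution, for some $s>s^*$. By uniqueness in $\D'_{(s^*)}\supset\D'_{(s)}$, it is given by \eqref{EQ:Duhamel} and is supported in a fixed compact set. Proposition \ref{PROP:Fourier} gives $|V(t,\xi)|\le C\esp^{\delta\lara\xi^{1/s}}$ on $[0,T']$. This contradicts $|V(t_k'',\Lambda_k)|\ge\esp^{a_k}$, because $t_k''\to0$.
\end{proof}

For each large $\Lambda$ we shall construct a \emph{model}. This is an operator $L_{0,\Lambda}$ with $h$-periodic coefficients, $h\le2\pi\Lambda^{\rho-1}$, such that $L_{0,\Lambda}(t,D_t,\Lambda)v=0$ has a solution $v\not\equiv0$ with
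\begin{equation}\label{EQ:Floquet}
v(t+h)=\varrho\,v(t),\qquad \log|\varrho|\ge c\,h\,\frac{\Lambda^{1-\rho}}{\log\Lambda}.
\end{equation}
If $L_0=L_{0,\Lambda_k}$ on the middle third of $J_k$ for all large $k$, then \eqref{EQ:growth} follows. Indeed, that interval contains at least $2^{-k}/(6h)$ full periods, and $\log\Lambda_k\le k^2$.

\subsection{The models for (a) and (b)}

\begin{lem}\label{LEM:two}
Let $\phi$ be smooth and non-decreasing, with $\phi(0)=0$ and $\phi(t+h)=\phi(t)+2\pi N$ for a positive integer $N$. For $A>0$ put
\[
\tau_j=A\cos\phi,\qquad \tau_i=\tau_j+\frac{\phi'}\Lambda,\qquad
\theta=\frac1h\int_0^h\cos\phi\,dt,\qquad K=NA\Lambda h .
\]
If $K\le\theta/64$, then the equation $Z^2v-(\tau_i+\tau_j)Zv+\tau_i\tau_jv=0$ has a solution $v\not\equiv0$ with $v(t+h)=\varrho\,v(t)$ and $|\varrho|\ge1+\sqrt{K\theta}$.
\end{lem}

\begin{proof}
With $y=Zv-\tau_jv$, the equation becomes $v'=\irm\Lambda\tau_jv+\irm\Lambda y$, $y'=\irm\Lambda\tau_iy-\tau_j'v$. Put $\vartheta=\Lambda\int_0^t\tau_j$, $v=\esp^{\irm\vartheta}X$ and $y=\esp^{\irm\vartheta+\irm\phi}Y$. Then
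\[
X'=f_1Y,\qquad Y'=f_2X,\qquad f_1=\irm\Lambda\esp^{\irm\phi},\qquad f_2=A\phi'\sin\phi\;\esp^{-\irm\phi}.
\]
The monodromy matrix $M$ of this system has determinant one. It differs from that of $(v,y)$ by the factor $\esp^{\irm\vartheta(h)}$, of modulus one. On $[0,h]$ we have $\int f_2=-\irm\pi NA$, and hence
\[
{\rm Re}\Big(\int f_1\int f_2\Big)=\pi K\theta,\qquad \|f_1\|_{L^1}\|f_2\|_{L^1}=4K.
\]
Expand $M$ in iterated integrals. The terms of odd order have trace zero. The term of order two has trace $\int f_1\int f_2$, and the trace of the term of order $2k$ has modulus at most $2(4K)^k$. As $K\le\theta/64\le1/64$,
\[
{\rm Re}\,{\rm tr}\,M\ge2+\pi K\theta-64K^2\ge2+2K\theta .
\]
An eigenvalue $\varrho$ of largest modulus therefore satisfies $|\varrho|\ge1$ and $|\varrho|+|\varrho|^{-1}\ge2+2K\theta$. This gives $(|\varrho|-1)^2\ge2K\theta$.
\end{proof}

In the next two models $\alpha_i\le\alpha_j$, and $L_{0,\Lambda}$ has the symbol $(\tau-\tau_i(t)\xi)(\tau-\tau_j(t)\xi)$, with $\tau_i$ and $\tau_j$ as in the lemma.

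\medskip\noindent
{\bf Model (a).} Suppose that $\rho=(\alpha_i+\alpha_j)/2$. Take
\begin{equation}\label{EQ:phi}
\nu=\Lambda^{-\alpha_i},\qquad \phi=\Lambda t-\nu\sin\Lambda t,\qquad h=2\pi/\Lambda,\qquad N=1,
\end{equation}
and $A=10^{-3}\Lambda^{-\alpha_j}$. Then $\theta=\nu/2+O(\nu^2)$, and $K=2\pi A\le\theta/64$ for large $\Lambda$. Since $\sqrt{K\theta}\ge c\Lambda^{-\rho}$, we obtain \eqref{EQ:Floquet}. The roots are $\tau_j=A\cos\phi$ and $\tau_i=1+\tau_j-\nu\cos\Lambda t$.

\medskip\noindent
{\bf Model (b).} Suppose that $\rho$ is the number (b), and put $h=\Lambda^{\rho-1}$. Then
\begin{equation}\label{EQ:h}
\Lambda^{2-\alpha_j}h^{2+\alpha_i(1-\alpha_j)}=1,\qquad \Lambda h^{1+\alpha_i}\ge1,
\end{equation}
the inequality being equivalent to $\alpha_i\le\alpha_j$. Fix a smooth non-decreasing function $\Phi$ with $\Phi(x+1)=\Phi(x)+1$ and $\Phi=0$ on $[0,3/4]$. Take
\[
N=\lceil\Lambda h^{1+\alpha_i}\rceil,\qquad \phi=2\pi N\Phi(t/h),\qquad A=\frac1{128N\Lambda h}.
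\]
Then $\theta\ge1/2$ and $K=1/128$. The lemma gives $|\varrho|\ge17/16$, and hence \eqref{EQ:Floquet}.

By \eqref{EQ:h} we have $N^{1-\alpha_j}\Lambda h^{1+\alpha_j}\ge1$, so that $A\le(N/h)^{-\alpha_j}$. Also $N\le2\Lambda h^{1+\alpha_i}$. Therefore
\[
|\tau_j|\le(N/h)^{-\alpha_j},\quad |\tau_j'|\le C(N/h)^{1-\alpha_j},\quad
|\tau_i-\tau_j|\le Ch^{\alpha_i},\quad |(\tau_i-\tau_j)'|\le Ch^{\alpha_i-1}.
\]

\subsection{The models for (c) and (d)}

In both models $r=|I|$, and the roots with indices in $I$ vanish identically.

\medskip\noindent
{\bf Model (c).} Suppose that $\rho=(m-l)/r$. As $\rho<1$, we have $l-m+r\ge1$. Take
\[
L_0=D_t^r-(-\irm)^rD_x^{\,l-m+r},
\]
independently of $\Lambda$. The function $v=\exp(t\Lambda^{1-\rho})$ satisfies \eqref{EQ:Floquet} for any $h$. The lower order part of $L=L_0Q$ has order $l$.

\medskip\noindent
{\bf Model (d).} Suppose that $\rho=(m-l+\alpha_i)/(r+1)$. As $\rho<1$, we have $l-m+r+1\ge1$. With $\nu$, $\phi$ and $h$ from \eqref{EQ:phi}, let $\tau_i=\phi'/\Lambda=1-\nu\cos\Lambda t$ and
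\[
L_{0,\Lambda}=(D_t-\tau_i(t)D_x)D_t^r-b_\Lambda(t)D_x^{\,l-m+r+1}.
\]
Again the lower order part of the product with $Q$ has order $l$. At the frequency $\Lambda$ the equation is
\begin{equation}\label{EQ:d}
(Z-\tau_i)Z^rv=\Lambda^{l-m}b_\Lambda v.
\end{equation}
We choose $v$ first and then $b_\Lambda$. Write $\esp^{\irm\phi}=\sum_{k\in\mathbb Z}e_k\esp^{\irm k\Lambda t}$. The coefficients decrease rapidly, $\sum|e_k|\le C$, and $e_0=\nu/2+O(\nu^2)$. Put
\[
\eta=\frac{\Lambda^{-\rho}}{\log\Lambda},\qquad
v=\esp^{\eta\Lambda t}\sum_{k\in\mathbb Z}\frac{e_k}{(k-\irm\eta)^r}\esp^{\irm k\Lambda t}.
\]
Then $v$ satisfies \eqref{EQ:Floquet} and $Z^rv=\esp^{\eta\Lambda t+\irm\phi}$. Hence $(Z-\tau_i)Z^rv=-\irm\eta\,\esp^{\eta\Lambda t+\irm\phi}$.

Since $\nu\eta^{-r}\ge\Lambda^{m-l-\rho}\to\infty$, the term $k=0$ dominates, and $|v|\ge\frac14\nu\eta^{-r}\esp^{\eta\Lambda t}$ for large $\Lambda$. Thus \eqref{EQ:d} holds with the smooth $h$-periodic function
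\[
b_\Lambda=-\irm\eta\Lambda^{m-l}\frac{\esp^{\eta\Lambda t+\irm\phi}}{v},
\qquad\text{and}\qquad
|b_\Lambda|\le\frac{4\eta^{r+1}\Lambda^{m-l}}\nu=\frac4{(\log\Lambda)^{r+1}}.
\]

\subsection{Conclusion of the proof}
Choose a model for which the minimum in Definition \ref{DEF:index} is attained. In model (c) the operator $L_0$ is already defined. In the other cases, fix $\chi\in C_0^\infty(1,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[4/3,5/3]$, and put $\chi_k(t)=\chi(2^kt)$.

Each root of the model has the form $\tau^0+\tau^1_\Lambda(t)$, where $\tau^0\in\{0,1\}$ does not depend on $\Lambda$. We define the corresponding root of $L_0$ to be $\tau^0+\sum_k\chi_k\tau^1_{\Lambda_k}$. In model (d) we take $\sum_k\chi_kb_{\Lambda_k}$ as the lower order coefficient. It is continuous, because $\sup|b_\Lambda|\to0$.

For a root with prescribed exponent $\alpha$, the function $\tau^1_\Lambda$ is a sum of at most two functions $g$, each of which satisfies
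\[
|g|\le C\omega^{-\alpha},\qquad|g'|\le C\omega^{1-\alpha}\qquad\text{for some }\omega\ge\Lambda^{1-\rho}.
\]
These bounds give a uniform bound in $C^\alpha$. They are preserved on multiplication by $\chi_k$, since $2^k\le\Lambda_k^{1-\rho}$ for large $k$. The $\chi_k$ have disjoint supports, so (H1) holds.

If the sums start at a large $k$, the only roots of $L$ which can coincide are $\tau_i,\tau_j$ in model (b), and those with indices in $I$ in models (c) and (d). So (H2) holds as well. Finally, $L_0=L_{0,\Lambda_k}$ on the middle third of $J_k$. Proposition \ref{PROP:ill} now proves Theorem \ref{THM:sharp}.

\section{Proof for $C^\sigma$ coefficients: Theorem \ref{THM:coeff}}

\subsection{Regularity of the roots}
We use the following theorem of Wakabayashi \cite[Theorem 1]{W}, which extends Bronshtein's theorem on Lipschitz roots. Consider a monic polynomial of degree $d$ with only real roots, depending on $t$ in an open interval and on a parameter in a compact set. Suppose that its coefficients are of class $C^\sigma$ in $t$ uniformly in the parameter, and that they and their $t$-derivatives of order less than $\sigma$ are jointly continuous. Then the ordered roots are H\"older continuous in $t$ with exponent $\min\{1,\sigma/d\}$, uniformly on compact subintervals and in the parameter.

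Near a point of $[0,T]\times S^{n-1}$, the polynomial $p$ splits into factors of degree at most $r$, one for each distinct root at that point. Their coefficients are analytic functions of those of $p$, so the theorem applies to each factor. By compactness, the ordered roots of $p$ satisfy (H1) with all exponents equal to $\alpha=\min\{1,\sigma/r\}$. They satisfy (H2) with $\K=\{I:1\le|I|\le r\}$. For these parameters $\rho^*=\min\{\alpha/(1+\alpha),(m-l)/r\}$, which is \eqref{EQ:coeff}.

\subsection{Optimality}
We again use \eqref{EQ:L} and Proposition \ref{PROP:ill}. If the third term gives the minimum in \eqref{EQ:coeff}, we take model (c), which has constant coefficients.

If $s^*=2$, we take $L_0=D_t^2-2tD_xD_t+t^2D_x^2$. At the frequency $\Lambda$ it has the solution $v=\exp(\irm\Lambda t^2/2+(1-\irm)t\sqrt{\Lambda/2})$, and \eqref{EQ:growth} follows.

It remains to consider $s^*=1+\sigma/r$, that is, $\rho=\sigma/(r+\sigma)$. Let $p_0(z)=\prod_{j=1}^r(z-z_j)$, with $z_1=0$, $z_2=1$ and $z_j=j-1/2$ for $j\ge3$. We claim that, for small $\eta>0$, the $2\pi$-periodic equation
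\begin{equation}\label{EQ:Hill}
p_0(D_y)W+\eta\cos y\;W=0
\end{equation}
has a Floquet multiplier of modulus greater than one.

Indeed, put $W_j=p_0'(z_j)^{-1}\prod_{k\ne j}(D_y-z_k)W$. Then $W=\sum_jW_j$ and
\[
D_yW_j=z_jW_j-\frac{\eta\cos y}{p_0'(z_j)}\sum_kW_k .
\]
For $\eta=0$ the monodromy matrix is ${\rm diag}(1,1,-1,\dots,-1)$. The upper left $2\times2$ block of its derivative in $\eta$ at $\eta=0$ is
\[
-\irm\pi\begin{pmatrix}0&1/p_0'(0)\\1/p_0'(1)&0\end{pmatrix}.
\]
Since $p_0'(0)p_0'(1)<0$, this block has real eigenvalues $\pm c$ with $c>0$. By first order perturbation theory for a semisimple eigenvalue \cite[Chapter II, Theorem 2.3]{Ka}, there is a multiplier $1+c\eta+o(\eta)$. This proves the claim. We fix such an $\eta$, so small that $p_0+\eta'$ has $r$ simple real roots for all real $\eta'$ with $|\eta'|\le\eta$.

Let $d_k=\Lambda_k^{-\rho}$ and $\omega_k=\Lambda_kd_k$, so that $d_k^r=\omega_k^{-\sigma}$. Choose $\widetilde\chi\in C_0^\infty(1,2)$ with $0\le\widetilde\chi\le1$ and $\widetilde\chi=1$ on ${\rm supp}\,\chi$. The function $d(t)=\sum_kd_k\widetilde\chi(2^kt)$ is smooth on $\R$. Let $L_0$ have the symbol
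\[
\prod_{j=1}^r\big(\tau-z_jd(t)\xi\big)+\eta\,\xi^r\sum_kd_k^r\chi_k(t)\cos\omega_kt .
\]
Since $d=d_k$ on ${\rm supp}\,\chi_k$, its roots are real for all $t\in\R$. The $j$-th derivative of the $k$-th term of the sum is $O(\omega_k^{j-\sigma})$, and the terms have disjoint supports. So the coefficients are of class $C^\sigma$.

On the middle third of $J_k$, the equation at the frequency $\Lambda_k$ is \eqref{EQ:Hill} in the variable $y=\omega_kt$. Thus \eqref{EQ:Floquet} holds with $h=2\pi/\omega_k$, and Proposition \ref{PROP:ill} completes the proof.

\begin{rem}
Take $r=m$ and $\sigma=m\alpha$ in the last example. Its roots are of class $C^\alpha$, and all the gaps between them are comparable to $d(t)|\xi|$, so \eqref{comp} holds. It holds trivially in model (c) with $|I|=m$. Hence the first index in \eqref{GR} is optimal even under the additional hypothesis of \cite{GR12}.
\end{rem}

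\end{document}
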